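\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{An Almost-Linear-Time Algorithm for $k$-Regret Minimizing Sets\\ in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-0.5in}

\begin{abstract}
Let $P$ be a set of $n$ points in the plane. The $k$-regret ratio of a subset of $P$ measures how far its best point can fall behind the $k$-th best point of $P$ under a nonnegative linear scoring function. We study the problem of choosing $r$ points with the smallest $k$-regret ratio. For general $k$, the fastest known exact algorithm takes $O(n^2\log n)$ time. We give a deterministic algorithm that takes $n^{1+o(1)}$ time for all $k$ and $r$. We also compute a smallest subset with a prescribed ratio, and in particular an optimal rank-regret representative, in $O(n\log^4 n)$ time. No algorithm that constructs the $k$-level of the dual arrangement can achieve this bound. Both results are within a factor $n^{o(1)}$ of the $\Omega(n\log n)$ lower bound.
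\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P$ be a set of $n$ points in the plane with positive coordinates. A weight $x\in[0,1]$ gives each point $p=(p_1,p_2)$ the {\em score} $\ell_p(x)=(1-x)p_1+xp_2$. For an integer $k\in[1,n]$, let $\lambda(x)$ be the $k$-th largest score at $x$. The {\em $k$-regret ratio} of a nonempty subset $S\subseteq P$ is the smallest $\epsilon\ge0$ such that
\[
\max_{p\in S}\ell_p(x)\ \ge\ (1-\epsilon)\,\lambda(x)\qquad\text{for all }x\in[0,1].
\]
The ratio is zero exactly when $S$ contains a top-$k$ point for every weight. Such an $S$ is called a {\em rank-$k$ representative}. Three optimization problems arise.
\begin{itemize}
\item The {\em $k$-regret minimizing set problem}: given $k$ and $r$, find at most $r$ points with the smallest $k$-regret ratio.
\item The {\em size problem}: given $k$ and $\epsilon\in[0,1)$, find a smallest subset whose $k$-regret ratio is at most $\epsilon$. The case $\epsilon=0$ is the {\em rank-regret representative problem}.
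\item The {\em rank-regret minimization problem}: given $r$, find the smallest $k$ for which there is a rank-$k$ representative of at most $r$ points.
\end{itemize}

These problems come from the task of summarizing a database for users whose preferences are unknown. Nanongkai et al.~\cite{Nanongkai} introduced the regret ratio for $k=1$. Chester et al.~\cite{Chester} extended it to all $k$ and solved the planar $k$-regret minimizing set problem in $O(rn^2)$ time. Cao et al.~\cite{Cao} improved this to $O(n\log n)$ expected time for $k=1$ and to $O(n^2\log n)$ time for general $k$. They also solved the size problem by a greedy scan of the {\em $k$-level}, that is, the graph of $\lambda$. By Dey's bound~\cite{Dey} on the size of the level, this takes $O(nk^{1/3})$ time up to logarithmic factors, and so does rank-regret minimization by binary search on $k$. The level is a real obstacle for this approach, since it can have $n\cdot2^{\Omega(\sqrt{\log k})}$ vertices~\cite{Toth}. To our knowledge, it was open whether any of the three problems can be solved exactly in almost linear time.

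We show that all three can. We solve the size problem in $O(n\log^4n)$ time, rank-regret minimization in $O(n\log^5n)$ time, and the $k$-regret minimizing set problem in
\[
n\log^5 n\cdot 2^{O(\sqrt{\log r\,\log\log n})}=n^{1+o(1)}
\]
time. When the coordinates are $B$-bit integers, the last problem can also be solved in $O(Bn\log^4n)$ time. The algorithms are deterministic and never construct the $k$-level. As each problem requires $\Omega(n\log n)$ time, this determines their complexity up to a factor $n^{o(1)}$.

\paragraph{Related work.}
Rank-regret representatives were introduced by Asudeh et al.~\cite{RRR}. In the plane they find, in $O(n^2\log n)$ time, a rank-$2k$ representative that is no larger than an optimal rank-$k$ representative. Xiao and Li~\cite{Xiao} gave an exact dynamic program for rank-regret minimization. Further exact algorithms, and approximation algorithms that relax the rank or the size, appear in~\cite{TODS}. Both the ratio and the rank versions are NP-hard in dimension three~\cite{Agarwal,RRR,Cao}.

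The rank-regret representative problem is a half-plane hitting set problem in which the half-planes are given implicitly. For explicitly listed lower half-planes, Wang and Xue~\cite{WangXue} gave an $O(n\log n)$ time algorithm. Here the list would be as long as the $k$-level. Some other questions about a level are known to be easier than constructing it: its highest point~\cite{Roos} and its upper hull~\cite{CHJ,MatCenter} can be found in near-linear time.

\paragraph{Our approach.}
We view a solution as a partition of $[0,1]$ into intervals, each served by one point; this is the convex chain formulation of~\cite{Cao,Chester}. The cost of an interval is the best ratio that a single point achieves on it. We evaluate this cost in time roughly proportional to the part of the input that is relevant to the interval.

To do so, we associate with each interval a short list of points that determines both $\lambda$ and the best single point on the interval. The lists of disjoint intervals overlap very little. They extend to rank $k$ an observation of Wang and Xue~\cite{WangXue}, that a line matters only near the place where its slope matches that of the upper envelope, and they play the role of a shallow cutting~\cite{MatShallow}. We process a list with a variant of Matou\v{s}ek's divide-and-conquer algorithm for the hull of a level~\cite{MatCenter}. Each cost evaluation spends at least $k$ time, but a greedy partition has only $O(n/k)$ intervals. This gives the bound for the size problem.

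For the $k$-regret minimizing set problem, the classical way to optimize over partitions is to locate the breakpoints one at a time with a decision procedure~\cite{Nicol}. That would call the decision procedure $\Omega(r)$ times. We instead locate only a few breakpoints and evaluate the groups of intervals between them recursively. Because the lists are local, each recursive call works on a proportionally smaller part of the input.

\paragraph{Outline.}
Section~\ref{sec:pre} fixes notation and recalls a search tool. Section~\ref{sec:reduce} gives the reduction to interval partitioning, and Section~\ref{sec:algo} presents the algorithms.

\section{Preliminaries}
\label{sec:pre}

We work on the real RAM. We make no general position assumption, and points may coincide. We identify each point $p$ with the line $\ell_p$, which is positive on $[0,1]$. Let $L=\{\ell_1,\ldots,\ell_n\}$ be these lines, indexed by nondecreasing slope. We may assume $n\ge4k$. Otherwise we add copies of a positive horizontal line that lies below all of $L$ on $[0,1]$, which changes neither $\lambda$ nor any optimal value.

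For a set $M$ of lines, let $X(M)$ be the set of $x$-coordinates at which two nonparallel lines of $M$ cross. A number outside $X(L)$ is {\em generic}. At a generic $x$ we order $L$ by value, breaking ties between identical lines by index, and the word {\em higher} refers to this order. We write $x^+$ and $x^-$ for generic numbers infinitesimally to the right and left of $x$.

A predicate $Q$ on the reals is {\em monotone} if $Q(x)$ implies $Q(x')$ for all $x'<x$. The next lemma is Megiddo's parametric search~\cite{Megiddo} with Cole's improvement~\cite{Cole}.

\begin{lemma}
\label{lem:search}
Let $M$ be a set of lines and $Y$ a set of numbers, of total size $m$, and let $Q$ be a monotone predicate. Among the elements of $X(M)\cup Y$, we can find the largest that satisfies $Q$ and the smallest that violates $Q$ (when they exist) with $O(\log m)$ evaluations of $Q$ and $O(m\log m)$ additional time.
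\end{lemma}
\begin{proof}
Sort $M$ by value at an unknown $x$ that separates the elements of $X(M)$ satisfying $Q$ from those violating it. A comparison of two nonparallel lines is resolved by the value of $Q$ at their crossing. Cole's technique completes the sort within the stated bounds. The sorted order is valid everywhere between the largest tested value that satisfies $Q$ and the smallest that violates it, so no element of $X(M)$ lies strictly between them. The set $Y$ is handled by binary search.
\end{proof}

All three problems need $\Omega(n\log n)$ time in the algebraic computation tree model. Indeed, given $s_1,\ldots,s_n\in(0,1)$, take the tangents to $y=x^2+2$ at these abscissae. A smallest rank-$1$ representative has one line for each distinct $s_i$. Hence the size problem, and each of the other two problems with $r=n-1$, decides element distinctness~\cite{BenOr}.

\section{Reducing to an interval partition problem}
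\label{sec:reduce}

We first define a cost for each subinterval of $[0,1]$, and then show that optimal subsets correspond to optimal partitions under this cost.

\subsection{Defining the interval partition problem}

For a nonempty $S\subseteq L$ and $0\le a\le b\le1$, the {\em stretch} of $S$ on $[a,b]$ is
\[
\max\Bigl\{1,\ \max_{x\in[a,b]}\frac{\lambda(x)}{\max_{\ell\in S}\ell(x)}\Bigr\}.
\]
A set with stretch $\mu$ on $[0,1]$ has $k$-regret ratio $1-1/\mu$. Let $F(a,b,t)$ be the smallest stretch on $[a,b]$ of a set of at most $t$ lines. The {\em cost} of $[a,b]$ is $w(a,b)=F(a,b,1)$. Note that $F(a,a,t)=1$, and that $F$ does not increase when the interval shrinks or $t$ grows.

The $k$-regret minimizing set problem asks for a set attaining $F(0,1,r)$. The size problem asks for the least $t$ with $F(0,1,t)\le1/(1-\epsilon)$, together with a corresponding set.

\subsection{Correctness of the reduction}

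We say that $M\subseteq L$ {\em dominates} $L$ on $[a,b]$ if for every $\ell\in L$ there is an $\ell'\in M$ with $\ell'\ge\ell$ throughout $[a,b]$.

\begin{lemma}
\label{lem:partition}
Let $t=t_1+\cdots+t_d$ with positive integers $t_i$. Then
\[
F(a,b,t)=\min_{a=e_0\le e_1\le\cdots\le e_d=b}\ \max_{1\le i\le d}F(e_{i-1},e_i,t_i).
\]
If $M$ dominates $L$ on $[a,b]$, then the minimum is attained with all $e_i$ in $X(M)\cup\{a,b\}$.
\end{lemma}
\begin{proof}
The union of optimal sets for the $d$ intervals shows that the left side is at most the right side. Conversely, let $S$ attain $F(a,b,t)$; we may take $S\subseteq M$. The upper envelope of $S$ over $[a,b]$ has at most $t$ edges, and its breakpoints lie in $X(M)$. Let $[e_0,e_1]$ consist of the first $t_1$ edges, $[e_1,e_2]$ of the next $t_2$ edges, and so on, with $e_i=b$ once the edges run out. Then $F(e_{i-1},e_i,t_i)\le F(a,b,t)$ for every $i$.
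\end{proof}

Given $a<b$ and $\mu\ge1$, the {\em greedy partition} starts with $b_0=a$ and, as long as $b_{i-1}<b$, sets
\[
b_i=\max\{x\in[b_{i-1},b]: w(b_{i-1},x)\le\mu\}.
\]
The maximum exists because $w$ is continuous. Moreover $b_i>b_{i-1}$, because the highest line at $b_{i-1}^+$ has stretch $1$ on a short interval starting at $b_{i-1}$.

\begin{corollary}
\label{cor:greedy}
The number of intervals in the greedy partition is the least $t$ with $F(a,b,t)\le\mu$. Choosing a line of minimum stretch for each interval gives a smallest set of stretch at most $\mu$ on $[a,b]$.
\end{corollary}
\begin{proof}
If $F(a,b,t)\le\mu$, then Lemma~\ref{lem:partition} gives a partition $e_0,\ldots,e_t$ into intervals of cost at most $\mu$. By induction $b_i\ge e_i$, so the greedy partition reaches $b$ within $t$ steps. Conversely, the chosen lines together have stretch at most $\mu$ on $[a,b]$.
\end{proof}

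\section{Algorithm}
\label{sec:algo}

We first define, for each interval, a list $M(a,b)$ of lines and prove that it can replace $L$ on $[a,b]$. We then show how to compute $w(a,b)$ from the list. Finally, we solve the size problem and use it as the decision procedure for minimizing the ratio.

\subsection{Defining the lists}

Let $h\le n/2$ be a positive integer. For generic $x$, let $T_h(x)$ be the set of the $2h$ highest lines at $x$, and let $\pi_h(x)$ be the $h$-th smallest index of a line in $T_h(x)$. Thus $h$ lines of $T_h(x)$ have index at most $\pi_h(x)$, and the other $h$ have larger index. For $a<b$, define
\[
M_h(a,b)=T_h(a^+)\ \cup\ T_h(b^-)\ \cup\ \{\ell_i:\pi_h(a^+)<i\le\pi_h(b^-)\}.
\]
We only use $h=k$ and $h=2k$, and we omit the subscript when $h=k$.

To measure the size of a list, we define {\em marks}. For $1\le i\le n/k$, the mark $u_i$ is the infimum of the generic $x\in(0,1)$ with $\pi(x)>ik$, or $1$ if there is no such $x$. Marks may coincide, and we always count them with multiplicity. Let
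\[
\sigma(a,b)=1+|\{i:a<u_i<b\}|.
\]
In particular, $k\,\sigma(0,1)=O(n)$.

\subsection{Correctness}

\begin{lemma}
\label{lem:list}
The function $\pi_h$ is nondecreasing. For every line $\ell\notin M_h(a,b)$, there are $h$ lines of $M_h(a,b)$ that are higher than $\ell$ at every generic $x\in(a,b)$.
\end{lemma}
\begin{proof}
Let $x<x'$ be generic. A line of $T_h(x')\setminus T_h(x)$ overtakes every line of $T_h(x)\setminus T_h(x')$ between $x$ and $x'$, so it has a larger slope and a larger index. Hence $T_h(x')$ arises from $T_h(x)$ by replacing some indices with larger ones, and $\pi_h(x')\ge\pi_h(x)$.

Now let $\ell_i\notin M_h(a,b)$. There are two cases.
\begin{itemize}
\item If $i\le\pi_h(a^+)$, take the $h$ lines of $T_h(a^+)$ with index greater than $\pi_h(a^+)$. They are higher than $\ell_i$ at $a^+$ and their slopes are no smaller, so they stay higher to the right of $a$.
\item Otherwise $i>\pi_h(b^-)$. Take the $h$ lines of $T_h(b^-)$ with index at most $\pi_h(b^-)$. They are higher than $\ell_i$ at $b^-$ and their slopes are no larger, so they stay higher to the left of $b$.\qedhere
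\end{itemize}
\end{proof}

\begin{corollary}
\label{cor:list}
The list $M(a,b)$ dominates $L$ on $[a,b]$, and for all $x\in[a,b]$ the $k$-th largest value of a line of $M(a,b)$ at $x$ is $\lambda(x)$. Moreover, $|M(a,b)|\le5k\,\sigma(a,b)$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:list} and continuity, every omitted line lies on or below $k$ lines of the list throughout $[a,b]$. This gives the first two claims. If $\pi(a^+)\le ik<\pi(b^-)$, then $a<u_i<b$. So the range $[\pi(a^+),\pi(b^-))$ contains at most $\sigma(a,b)-1$ multiples of $k$, and its length is less than $k\,\sigma(a,b)$. The two sets $T(a^+)$ and $T(b^-)$ add at most $4k$ lines.
\end{proof}

\subsection{Computing the lists and the marks}

We build a balanced binary tree on $\ell_1,\ldots,\ell_n$ and store at each node the upper envelope of its lines. This takes $O(n\log n)$ time. The highest line at $x^+$ or $x^-$ within any range of indices can then be found in $O(\log^2n)$ time. To report the $2h$ highest lines, we keep a heap of disjoint index ranges keyed by their highest lines, and split a range in two whenever its highest line is reported. Hence $T_h(x^\pm)$ and $\pi_h(x^\pm)$ take $O(h\log^2n)$ time, and $M_h(a,b)$ takes $O(h\log^2n+|M_h(a,b)|)$ time.

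\begin{lemma}
\label{lem:marks}
All marks can be computed in $O(n\log^3n)$ time.
\end{lemma}
\begin{proof}
The marks are nondecreasing, and we find them by divide and conquer. A subproblem is a range of marks known to lie in an interval $[a,b]$, initially $[0,1]$. If $a=b$, we are done. Otherwise we compute the middle mark $u_i$ of the range and recurse on $[a,u_i]$ and $[u_i,b]$.

Let $M'=M_{2k}(a,b)$. We claim that $u_i\in X(M')\cup\{a,b\}$. If $a<u_i<b$, then $\pi(u_i^-)\le ik<\pi(u_i^+)$, so a line of $T(u_i^-)$ crosses a line of $T(u_i^+)$ at $u_i$. Each of these two lines is among the $2k$ highest at a generic point of $(a,b)$. By Lemma~\ref{lem:list}, both belong to $M'$, which proves the claim.

For $x\in(0,1]$, the predicate $x\le u_i$ is equivalent to $\pi(x^-)\le ik$, so it can be evaluated in $O(k\log^2n)$ time. Lemma~\ref{lem:search} therefore finds $u_i$ in $O(k\log^3n+|M'|\log n)$ time.

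There are $O(n/k)$ subproblems. Those at the same recursion depth have intervals with disjoint interiors. Since $\pi_{2k}$ is nondecreasing, their lists have total size $O(n)$. The depth is $O(\log n)$, and the bound follows.
\end{proof}

From now on we assume that the tree and the marks are available.

\subsection{Computing the cost of an interval}

We begin with the stretch of a single line. This is essentially the problem of finding the highest point of a level~\cite{Roos}.

\begin{lemma}
\label{lem:one}
Let $\lambda'$ be the $\kappa$-th largest of $m$ given lines, and let $c$ be a line that is positive on $[a,b]$. A point maximizing $\lambda'/c$ on $[a,b]$ can be found in $O(m\log^2m)$ time.
\end{lemma}
\begin{proof}
The substitution $\xi=(x-a)/c(x)$ is strictly increasing on $[a,b]$ and turns each ratio $\ell(x)/c(x)$ into an affine function of $\xi$. So it suffices to find the highest point of a level over an interval.

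Let $Q(y)$ state that the level reaches height $y$ over the interval. Each line has height at least $y$ on a subinterval, and $Q(y)$ holds if and only if some point lies in $\kappa$ of these subintervals. We can test this, and find such a point, by sorting in $O(m\log m)$ time. The maximum height is either the height of a crossing of two nonhorizontal lines or the value of a line at an endpoint of the interval. We find it by Lemma~\ref{lem:search} with the two axes exchanged.
\end{proof}

Applying Lemma~\ref{lem:one} to every line of the list separately would take quadratic time. The next lemma handles all of them together.

\begin{lemma}
\label{lem:cost}
For $a<b$, the cost $w(a,b)$ and a line attaining it can be computed in $O(k\,\sigma(a,b)\log^3n)$ time.
\end{lemma}
\begin{proof}
Let $M=M(a,b)$ and $m=|M|$. By Corollary~\ref{cor:list}, we may work with $M$ alone. Sort $M$ as $c_1,\ldots,c_m$ by nonincreasing $c(b)/c(a)$. We compute $\rho_i=\max_{[a,b]}\lambda/c_i$ and a maximizer $x_i$ for every $i$. Then $w(a,b)=\max\{1,\min_i\rho_i\}$.

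\medskip\noindent{\em The order of the maximizers.}
A ratio of two positive lines is monotone, so $c_j/c_i$ is nonincreasing on $[a,b]$ whenever $i<j$. Since $\lambda/c_j=(\lambda/c_i)(c_i/c_j)$, no point left of $x_i$ is better than $x_i$ for $c_j$. Symmetrically, no point right of $x_j$ is better than $x_j$ for $c_i$.

We may therefore proceed as follows. Compute $x_1$ in $[a,b]$ and $x_m$ in $[x_1,b]$ by Lemma~\ref{lem:one}, and solve the subproblem $(1,m)$. In a subproblem $(i,j)$ with $j-i\ge2$, the points $x_i\le x_j$ are known. If $x_i=x_j$, we use this point for all indices in between. Otherwise we find a maximizer $x_q\in[x_i,x_j]$ for the middle index $q$ and recurse on $(i,q)$ and $(q,j)$. This yields $x_1\le\cdots\le x_m$.

Let $z_i=(x_i,\lambda(x_i))$ and $\tau_i=\rho_ic_i$. The line $\tau_i$ passes through $z_i$ and satisfies $\tau_i\ge\lambda$ on $[a,b]$. This has two consequences.
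\begin{enumerate}
\item[(A)] If $i<q<j$, then $z_q$ lies on or above the segment $z_iz_j$. Indeed, $z_i$ and $z_j$ lie on or below $\tau_q$.
\item[(B)] The slopes of $\tau_1,\ldots,\tau_m$ are nonincreasing. Indeed, for $i<j$ the nonincreasing ratio $\tau_j/\tau_i$ is at least $1$ at $x_i$ and at most $1$ at $x_j$. So $\tau_j-\tau_i$ is nonnegative at $a$ and nonpositive at $b$.
\end{enumerate}

\noindent{\em Solving a subproblem.}
Suppose $x_i<x_j$. A line is {\em low} for $(i,j)$ if it passes on or below both $z_i$ and $z_j$. It is {\em high} if it is strictly above $\min\{\tau_i,\tau_j\}$ throughout $[x_i,x_j]$, and hence strictly above $\lambda$ there. Otherwise it is {\em active}. A line can be classified in constant time.

Each subproblem receives a set $A$ of active lines and a number $\eta$, with the following invariant: every line of $M\setminus A$ is either low or strictly above $\lambda$ throughout $[x_i,x_j]$, and exactly $\eta$ lines of $M\setminus A$ are of the second kind. Note that $\eta<k$. For $(1,m)$ we obtain $A$ and $\eta$ by classifying all of $M$. By (A), a line that is low for $(i,j)$ is also low for $(i,q)$ and $(q,j)$. So the input of each child is obtained by classifying only the lines of $A$, discarding the low ones and adding the number of high ones to $\eta$.

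Let $\lambda'$ be the $(k-\eta)$-th largest of the lines of $A$, or $-\infty$ if $|A|<k-\eta$. On $[x_i,x_j]$ we have $\lambda'\le\lambda$, with equality wherever $\lambda$ is strictly above the segment $z_iz_j$. At every other point, $\lambda/c_q$ is at most the larger of its values at $x_i$ and $x_j$, because the ratio of the segment to $c_q$ is monotone. Therefore
\[
\rho_q=\max\Bigl\{\frac{\lambda(x_i)}{c_q(x_i)},\ \frac{\lambda(x_j)}{c_q(x_j)},\ \max_{x\in[x_i,x_j]}\frac{\lambda'(x)}{c_q(x)}\Bigr\},
\]
and a point attaining this maximum can serve as $x_q$. By Lemma~\ref{lem:one}, it is found in $O(1+|A|\log^2m)$ time.

\medskip\noindent{\em Running time.}
We claim that a line $\ell$ is active in at most three subproblems of the same recursion depth. By (A), the indices $i$ for which $\ell$ passes on or below $z_i$ are consecutive. So there are at most two subproblems $(i,j)$ of this depth in which $\ell$ passes on or below exactly one of $z_i$ and $z_j$.

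In any other subproblem where $\ell$ is active, it passes strictly above $z_i$ and $z_j$, and it is on or below both $\tau_i$ and $\tau_j$ at some point of $(x_i,x_j)$. Its slope is then strictly smaller than that of $\tau_i$ and strictly larger than that of $\tau_j$. By (B), this holds for at most one subproblem of this depth. The claim follows.

Each of the $O(\log m)$ depths thus takes $O(m\log^2m)$ time. Since $m\le5k\,\sigma(a,b)$, the lemma follows.
\end{proof}

\subsection{Minimizing the size}

We must avoid evaluating intervals that are much longer than the ones we eventually use. Doubling over the marks achieves this.

\begin{lemma}
\label{lem:double}
Let $a<b$, and let $Q$ be a monotone predicate that holds at $a$. Let $\nu$ be one plus the number of marks in $(a,b)$ that satisfy $Q$. With $O(\log n)$ evaluations of $Q$, we can either confirm $Q(b)$ or find a point $y\in(a,b]$ that violates $Q$ and is a mark or $b$. Every point $x$ at which $Q$ is evaluated, including $y$, has $\sigma(a,x)\le2\nu$.
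\end{lemma}
\begin{proof}
Let $y_1\le\cdots\le y_q$ be the marks in $(a,b)$ followed by $b$. Note that $\sigma(a,y_i)\le i$. In rounds $p=0,1,2,\ldots$, we evaluate $Q$ at $y_{\min\{2^p,q\}}$, stopping at the first violation or at $y_q$. If a round $p\ge1$ is reached, then the first $2^{p-1}$ marks satisfy $Q$, so $2^p\le2\nu$.
\end{proof}

\begin{lemma}
\label{lem:decision}
For $a<b$ and $\mu\ge1$, the greedy partition of $[a,b]$ has fewer than $20\,\sigma(a,b)$ intervals. It can be computed, with a line of minimum stretch for each interval, in $O(k\,\sigma(a,b)\log^4n)$ time.
\end{lemma}
\begin{proof}
Write $\sigma=\sigma(a,b)$, and let $b_0<b_1<\cdots<b_s$ be the breakpoints. To bound $s$, we use the observation of~\cite{RRR} that the rank of a line inside an interval is at most the sum of its ranks at the endpoints.

Let $h=\lceil k/2\rceil$, and let $H_i$ consist of $h$ lines of $M(a,b)$ with the largest values at $b_i$. Suppose that $\ell\in H_i\cap H_j$ with $j\ge i+2$. A line that is strictly above $\ell$ somewhere in $[b_i,b_j]$ is strictly above $\ell$ at $b_i$ or at $b_j$. There are at most $2(h-1)\le k-1$ such lines in $M(a,b)$, so $\ell\ge\lambda$ on $[b_i,b_j]$. Then $w(b_i,b_j)=1\le\mu$, which contradicts the maximality of $b_{i+1}$. Hence $H_0,H_2,H_4,\ldots$ are disjoint, and $(\lfloor s/2\rfloor+1)h\le5k\sigma$. This gives $s<20\sigma$.

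To compute $b_i$, we apply Lemma~\ref{lem:double} to $[b_{i-1},b]$ with the predicate $w(b_{i-1},x)\le\mu$. Let $\nu_i$ be the value of $\nu$ in that lemma. If the predicate holds at $b$, then $b_i=b$. Otherwise we obtain a point $y>b_i$. Let $M'=M(b_{i-1},y)$ and $\mu M'=\{\mu\ell:\ell\in M'\}$.

We claim that $b_i\in X(M'\cup\mu M')$. By Corollary~\ref{cor:list}, some $c\in M'$ satisfies $\mu c\ge\lambda$ on $[b_{i-1},b_i]$, and $\lambda$ agrees with some $\ell\in M'$ on a short interval starting at $b_i$. By the maximality of $b_i$, we have $\mu c<\ell$ at points arbitrarily close to $b_i$ on its right. So $\mu c$ and $\ell$ cross at $b_i$, as claimed.

We now find $b_i$ by Lemma~\ref{lem:search}. The predicate is taken to be true for $x\le b_{i-1}$ and false for $x\ge y$, without any computation. In total, step $i$ makes $O(\log n)$ calls to Lemma~\ref{lem:cost}, each on an interval whose $\sigma$-value is at most $2\nu_i$. It therefore takes $O(k\nu_i\log^4n)$ time. The marks counted by $\nu_i$ lie in $(b_{i-1},b_i]\cap(a,b)$, so $\sum_i\nu_i\le s+\sigma=O(\sigma)$.
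\end{proof}

Applying Lemma~\ref{lem:decision} to $[0,1]$ with $\mu=1/(1-\epsilon)$ solves the size problem, by Corollary~\ref{cor:greedy}. A rank-$k$ representative is also a rank-$(k+1)$ representative, so binary search on $k$ solves rank-regret minimization. We obtain our first result.

\begin{theorem}
\label{thm:size}
Given $n$ points in the plane with positive coordinates, an integer $k$, and $\epsilon\in[0,1)$, a smallest subset with $k$-regret ratio at most $\epsilon$ can be computed in $O(n\log^4n)$ time. In particular, so can a smallest rank-$k$ representative. The rank-regret minimization problem can be solved in $O(n\log^5n)$ time.
\end{theorem}

Translating $P$ does not change any rank, so positivity of the coordinates is not needed for the last two statements.

\subsection{Minimizing the ratio}

We now compute $F(a,b,t)$ by a recursive procedure with a parameter $g\ge2$, to be chosen later. If $a=b$, the answer is $1$. If $t=1$, we use Lemma~\ref{lem:cost}. Otherwise, write $V=F(a,b,t)$ and $\sigma=\sigma(a,b)$.

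Although $V$ is unknown, we can compare it with any number $v\ge1$. By Corollary~\ref{cor:greedy}, $v<V$ if and only if the greedy partition of $[a,b]$ for $\mu=v$ has more than $t$ intervals. We first make this test for $v=1$ and return $1$ if $V=1$. From now on $V>1$, and hence $t<20\sigma$ by Lemma~\ref{lem:decision}.

\paragraph{Defining the breakpoints.}
Let $d=\min\{g,t\}$, and write $t=t_1+\cdots+t_d$ with $1\le t_i\le\lceil t/g\rceil$. Let $X$ consist of $a$, $b$, and all marks and elements of $X(M(a,b))$ that lie in $(a,b)$. This set is never constructed explicitly. Put $a_0=a$. For $i=1,\ldots,d$, let $Q_i$ be the monotone predicate
\[
Q_i(x):\qquad x\le a_{i-1}\quad\text{or}\quad F(a_{i-1},x,t_i)<V,
\]
which we take to be false for $x>b$. Let $a_i$ be the largest element of $X$ that satisfies $Q_i$.

Since $V>1$, we have $F(a_{i-1},a_i,t_i)<V$ even when $a_i=a_{i-1}$. It follows that $a_i<b$ for all $i$, because otherwise at most $t_1+\cdots+t_i\le t$ lines would have stretch less than $V$ on $[a,b]$. Let $a_i'$ be the successor of $a_i$ in $X$, and let $v_i=F(a_{i-1},a_i',t_i)$.

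\begin{lemma}
\label{lem:opt}
$V=\min_{1\le i\le d}v_i$.
\end{lemma}
\begin{proof}
Since $a_i'$ violates $Q_i$, we have $v_i\ge V$ for all $i$. By Lemma~\ref{lem:partition} and Corollary~\ref{cor:list}, there are $a=e_0\le\cdots\le e_d=b$ in $X$ with $F(e_{i-1},e_i,t_i)\le V$ for all $i$. As $e_0=a_0$ and $e_d>a_d$, there is an index $i$ with $e_{i-1}\le a_{i-1}$ and $e_i>a_i$. Because $e_i\in X$, we have $e_i\ge a_i'$. So $[a_{i-1},a_i']\subseteq[e_{i-1},e_i]$, and $v_i\le V$.
\end{proof}

\paragraph{Computing the breakpoints.}
To evaluate $Q_i(x)$, we compute $F(a_{i-1},x,t_i)$ recursively and compare it with $V$ as described above. We first apply Lemma~\ref{lem:double} to $Q_i$ on $[a_{i-1},b]$ and obtain a point $y\in X$ that violates $Q_i$. Let $\nu_i$ be the value of $\nu$ in that lemma. We then find $a_i$ and $a_i'\le y$ by Lemma~\ref{lem:search}, applied to the lines $M(a,b)$, the marks in $(a,b)$, and the two endpoints. In this search $Q_i$ needs to be evaluated only inside $(a_{i-1},y)$. One more recursive call gives $v_i$.

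\begin{lemma}
\label{lem:time}
For $r\ge2$ and $D=\lceil\log_g r\rceil$, the procedure computes $F(0,1,r)$ in $O(g\,n\log^5n\cdot(C\log n)^{D-1})$ time, where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Consider one call that reaches the computation of the breakpoints. For each $i$, it makes $O(\log n)$ recursive calls, on intervals whose $\sigma$-value is at most $2\nu_i$. The marks counted by $\nu_i$ belong to $X$ and satisfy $Q_i$, so they lie in $(a_{i-1},a_i]$. Hence $\sum_i\nu_i\le d+\sigma\le21\sigma$. The $\sigma$-values of all recursive calls therefore sum to at most $C\sigma\log n$.

Apart from the recursion, the call runs Lemma~\ref{lem:decision} on $[a,b]$ a total of $O(g\log n)$ times and Lemma~\ref{lem:search} at most $g$ times. This takes $O(g\,k\sigma\log^5n)$ time, which also bounds the time of a call that returns early.

The calls at depth $j$ have $t\le\lceil r/g^j\rceil$, and their $\sigma$-values sum to at most $(C\log n)^j\sigma(0,1)$. Recall that $k\,\sigma(0,1)=O(n)$. Thus each depth $j<D$ takes $O(g\,n\log^5n\cdot(C\log n)^j)$ time. At depth $D$ every call has $t=1$, so by Lemma~\ref{lem:cost} this depth takes $O(n\log^3n\cdot(C\log n)^D)$ time. Summing over the depths proves the lemma.
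\end{proof}

For $r=1$, Lemma~\ref{lem:cost} already solves the problem. For $2\le r\le n$, we choose $g=2^{\lceil\sqrt{\log r\,\log\log n}\,\rceil}$. Then $D-1\le\sqrt{\log r/\log\log n}$, so both $g$ and $(C\log n)^{D-1}$ are $2^{O(\sqrt{\log r\,\log\log n})}$. Once $F(0,1,r)$ is known, Lemma~\ref{lem:decision} with $\mu=F(0,1,r)$ returns an optimal set.

\paragraph{Integer coordinates.}
If the coordinates are integers in $[1,2^B]$, bisection can replace the recursion. Between consecutive elements of $X(L)$, both $\lambda$ and the upper envelope of any $S\subseteq L$ are linear, so their ratio is monotone. The stretch of $S$ on $[0,1]$ is therefore $1$ or a ratio of two scores at a point of $X(L)\cup\{0,1\}$. In either case it is a quotient of $O(B)$-bit integers, and distinct stretches differ by at least $2^{-O(B)}$.

As $F(0,1,r)\in[1,2^B]$, we can use $O(B)$ calls to Lemma~\ref{lem:decision} to enclose $F(0,1,r)$ in an interval shorter than this gap. The greedy partition for the upper endpoint of that interval yields at most $r$ lines, whose stretch must equal $F(0,1,r)$.

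We have proved our main result.

\begin{theorem}
\label{thm:ratio}
Given $n$ points in the plane with positive coordinates and integers $k,r\in[1,n]$, a subset of at most $r$ points with minimum $k$-regret ratio can be computed deterministically in
\[
n\log^5n\cdot2^{O(\sqrt{\log r\,\log\log n})}=n^{1+o(1)}
\]
time. If the coordinates are $B$-bit integers, it can also be computed in $O(Bn\log^4n)$ time.
\end{theorem}

For arbitrary real coordinates and large $r$, the factor multiplying $n$ in Theorem~\ref{thm:ratio} is subpolynomial but not polylogarithmic. We leave open whether it can be made polylogarithmic, and whether the size problem can be solved in $O(n\log n)$ time.

\end{document}
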